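\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\ind}{\mathcal{C}^{\mathrm{ind}}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\T}{\operatorname{T}}
\newcommand{\FLie}{\operatorname{FLie}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\X}{\mathtt{X}}
\newcommand{\V}{\mathtt{V}}
\newcommand{\W}{\mathtt{W}}
\newcommand{\K}{\mathtt{K}}
\newcommand{\B}{\mathtt{B}}
\newcommand{\dd}{\mathtt{d}}
\newcommand{\g}{\mathtt{g}}
\newcommand{\n}{\mathtt{n}}
\newcommand{\m}{\mathtt{m}}
\newcommand{\tg}{\widetilde{\mathtt{g}}}
\newcommand{\tn}{\widetilde{\mathtt{n}}}
\newcommand{\tB}{\widetilde{\mathtt{B}}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
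\newtheorem{corollary}[equation]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{repA}{Theorem \ref{thm:triangular}}
\newtheorem*{repB}{Theorems \ref{thm:grading} and \ref{thm:form}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\title[Structure theorems for contragredient Lie algebras]{A short proof of the structure theorems for contragredient Lie algebras in symmetric categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the triangular decomposition theorem of Angiono, Plavnik and Sanmarco for contragredient Lie algebras in a symmetric tensor category. The defining relations are imposed in two rounds. The first round requires no compatibility check, and the second is controlled by degrees. The representation theory of the zero part plays no role, so the hypothesis that it has enough modules can be dropped. The lemma behind the second round also produces the invariant form attached to a symmetrizable datum.
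\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Lie theory in symmetric tensor categories}
In characteristic zero, Deligne's theorem \cite{Del} reduces the study of pre-Tannakian categories of moderate growth to that of supergroups. In characteristic $p$ there are further categories, beginning with the Verlinde category $\mathsf{Ver}_p$, which takes the place of super vector spaces in the Frobenius exact case \cite{Ost,CEO}. One is thus led to do Lie theory inside a symmetric tensor category. Etingof \cite{Et} defined Lie algebras in this setting, and Angiono, Plavnik and Sanmarco \cite{APS} supplied a large family of examples by extending the contragredient construction. A theory of root systems has since been built on their results \cite{ACEOPS}.

\subsection{Contragredient Lie algebras}
For vector spaces, Kac showed that every local Lie algebra $\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$ extends to a graded Lie algebra whose positive and negative parts are free, and that invariant forms extend along with it \cite[Propositions 4 and 7]{Kac68}; see also \cite{Rub}. For algebras with a Cartan matrix these are Theorems 1.2 and 2.2 of \cite{Kac90}.

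The arguments of \cite{APS} adapt those of \cite{Kac90}. Write $\X$ for the zero part and $\V$ for the part of degree one. For every $\X$-module $M$, the generators are made to act on $\T(\V)\ot M$, and the defining relations are verified by a diagrammatic induction. Since $\X$ is then seen only through its modules, it is assumed to have \emph{enough modules}: each of its simple subobjects acts non-trivially on some module. The invariant form is defined by a second induction, in which one has to show at every step that the new component is well defined. The purpose of this note is to remove both verifications.

\subsection{A summary of the argument and main results}
Let $\cC$ be a symmetric tensor category, $\X$ a Lie algebra in $\cC$, $\V$ an $\X$-module with dual $\W=\V^*$, and $\dd\colon\V\ot\W\to\X$ a module map. Let $\tg$ be the quotient of $\FLie(\V\oplus\W)\rtimes\X$ by the relation $[v,w]=\dd(v,w)$. The following is the structure theorem of \cite[\S4.2]{APS}, without the assumption of enough modules.

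\begin{repA}
The algebra $\tg$ is $\bZ$-graded, and the natural map
\[
\FLie(\W)\oplus\X\oplus\FLie(\V)\longrightarrow\tg
\]
is an isomorphism that takes the three summands onto the parts of negative, zero and positive degree. There is a largest graded ideal $\m$ with $\m\cap\X=0$, and it is the sum of its positive and negative parts.
\end{repA}

The idea is to postpone half of the relations. Treat $\X$, $\V$ and $\W$ as free generators, and at first prescribe only the brackets $[\X,\W]$ and $[\V,\W]$. Whatever values are prescribed, $\FLie(\X\oplus\V)$ and $\FLie(\W)$ survive (Lemma \ref{lem:free}). The postponed relations describe $[\X,\X]$ and $[\X,\V]$. One application of the Jacobi identity shows that they are stable under $\W$, so the ideal they generate never reaches negative degrees (Lemma \ref{lem:span}). Hence $\X$ and $\FLie(\W)$ survive the second round too, and $\FLie(\V)$ does by symmetry.

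The other two main results of \cite{APS} concern $\g=\tg/\m$ when $\dd$ is obtained from an invariant form $\K$ on $\X$.

\begin{repB}
For a symmetrizable datum, a decomposition $\V=\V_1\oplus\dots\oplus\V_r$ into submodules induces a $\bZ^r$-grading on $\g$. The form $\K$ extends to a symmetric invariant form on $\g$ which pairs $\g_\alpha$ non-degenerately with $\g_{-\alpha}$ and trivially with all other components.
\end{repB}

Here we take the graph of the form in degrees $-1,0,1$, and let it generate a submodule of the sum of the adjoint and coadjoint modules. By Lemma \ref{lem:span} again, this submodule is a graph. For objects of infinite length the definition of a symmetrizable datum needs some care; see Remark \ref{rem:SD}.

Several ingredients are borrowed. The recursion in Lemma \ref{lem:free} is modeled on the classical action on a tensor algebra \cite[\S18.2]{Hum}, \cite[Theorem 1.2]{Kac90}. That relations without overlaps cause no collapse is the easiest case of the diamond lemma \cite{Ber}, and rewriting methods were applied to Kac--Moody superalgebras in \cite{BKLM}. Lemma \ref{lem:span} abstracts the usual spanning argument for triangular decompositions. Generating a graph is the device used for the isomorphism theorem of semisimple Lie algebras in \cite[\S14.2]{Hum}. Our contribution is the order in which the relations are imposed, and the use of a graph to construct the form. The proofs below rely on no result from these sources or from \cite{APS}.

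\section{Preliminaries}

\noindent\textbf{Conventions.}
The base field $\Bbbk$ is algebraically closed, of any characteristic. As in \cite{APS}, $\cC$ is an essentially small, $\Bbbk$-linear, abelian, rigid symmetric monoidal category with $\operatorname{End}(\one)=\Bbbk$. Its objects need not have finite length. We work in the ind-completion $\ind$, where $\ot$ is exact and commutes with direct sums. Injective and surjective mean monic and epic.

\subsection{Variables and subobjects}
We write morphisms with variables, as in \cite[\S2.1]{ACEOPS}. An expression in which each of $y_1\in Y_1,\dots,y_n\in Y_n$ occurs exactly once in every term denotes a morphism with source $Y_1\ot\dots\ot Y_n$. The symmetry is inserted wherever the variables are out of order. By coherence and naturality of the symmetry, identities between such expressions can be added and substituted into one another as for vector spaces.

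An \emph{operadic Lie algebra} is an object $\fa$ with a bracket such that $[a,b]=-[b,a]$ and $[[a,b],c]=[a,[b,c]]-[b,[a,c]]$. A \emph{module} is an object $M$ with a morphism $\fa\ot M\to M$ such that $[a,b]\cdot u=a\cdot(b\cdot u)-b\cdot(a\cdot u)$. Tensor products and duals of modules are defined by the usual formulas.

For subobjects $A\subseteq\fa$ and $P\subseteq M$, let $A\cdot P$ be the image of $A\ot P\to M$, and put $A^0\cdot P=P$ and $A^{n+1}\cdot P=A\cdot(A^n\cdot P)$. This applies in particular to the adjoint module. By the module axiom, a subobject that is stable under $A$ is stable under each $A^n\cdot A$. Consequently the subalgebra generated by $A$ is
\[
\langle A\rangle=\sum_{n\ge0}A^n\cdot A,
\]
and every $A$-stable subobject of a module is $\langle A\rangle$-stable.

\subsection{Free Lie algebras and genuine Lie algebras}
For $Y\in\cC$, let $\FLie(Y)$ be the subalgebra generated by $Y$ in the tensor algebra $\T(Y)$, under the commutator. It is functorial in $Y$. Its component of length $n$ is the image of the iterated commutator $Y^{\ot n}\to Y^{\ot n}$, and so lies in $\cC$. Any morphism $Y\ot M\to M$ makes $M$ a module over $\T(Y)$, hence over $\FLie(Y)$.

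\begin{definition}[{\cite[\S4]{Et}}]\label{def:lie}
An operadic Lie algebra $\X$ is a \emph{Lie algebra} if its identity extends to a bracket-preserving morphism $\beta\colon\FLie(\X)\to\X$.
\end{definition}

This restates the definition in \cite{Et,APS}, because $\FLie(\X)$ is the image of the free operadic Lie algebra in $\T(\X)$.

If $Y$ is an $\X$-module, then $\X$ acts on $\T(Y)$ by derivations and so preserves $\FLie(Y)$. The semidirect product $\FLie(Y)\rtimes\X$ is the operadic Lie algebra $\FLie(Y)\oplus\X$ in which both summands are subalgebras and $[x,u]=x\cdot u$.

\section{Operadic Lie algebras generated by two subobjects}

Both lemmas in this section concern generators $A$ and $A'$ whose mutual bracket lies in $A+A'$.

\subsection{Generated submodules}

\begin{lemma}\label{lem:span}
Let $\fa$ be an operadic Lie algebra generated by subobjects $A$ and $A'$ with $[A,A']\subseteq A+A'$. Let $P$ and $P'$ be subobjects of an $\fa$-module such that $A'\cdot P+A\cdot P'\subseteq P+P'$. Then the submodule generated by $P+P'$ is
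\[
N=\sum_{n\ge0}A^n\cdot P+\sum_{n\ge0}(A')^n\cdot P'.
\]
In particular, $\fa=\langle A\rangle+\langle A'\rangle$.
\end{lemma}

\begin{proof}
Put $P_n=A^n\cdot P$. The subobject $S=P'+\sum_nP_n$ of $N$ is $A$-stable, and $A'\cdot P_0\subseteq S$. If $A'\cdot P_n\subseteq S$, then
\[
A'\cdot P_{n+1}\subseteq A\cdot(A'\cdot P_n)+(A+A')\cdot P_n\subseteq S.
\]
So $A+A'$ maps the first sum into $N$. By symmetry it maps the second sum into $N$ as well, and $N$ is a submodule. For the last assertion take $P=A$ and $P'=A'$ in the adjoint module.
\end{proof}

\subsection{Free subalgebras}

\begin{lemma}\label{lem:free}
Let $A,A'\in\cC$ and let $\mu\colon A\ot A'\to A\oplus A'$ be any morphism. Let $\fa$ be the quotient of $\FLie(A\oplus A')$ by the relation $[a,a']=\mu(a,a')$. Then $\FLie(A)\to\fa$ and $\FLie(A')\to\fa$ are injective.
\end{lemma}

\begin{proof}
Let $A$ act on $\T(A)$ by left multiplication. Define the action of $A'$ on $A^{\ot n}$ recursively by
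\[
a'\cdot1=0,\qquad a'\cdot(au)=a(a'\cdot u)-\mu(a,a')\cdot u.
\]
This makes $\T(A)$ a module over $\FLie(A\oplus A')$. The recursion says precisely that $[a,a']-\mu(a,a')$ acts by zero, so $\T(A)$ is an $\fa$-module. The composite of $\FLie(A)\to\fa$ with the map $z\mapsto z\cdot1$ is the inclusion of $\FLie(A)$ in $\T(A)$. This proves the first statement, and the second follows by exchanging $A$ and $A'$.
\end{proof}

\section{Contragredient Lie algebras}

\subsection{Contragredient data}

\begin{definition}[{\cite[\S\S4.1--4.2]{APS}}]\label{def:data}
Let $\X\in\cC$ be a Lie algebra, with bracket $[\,,\,]_\X$. A \emph{contragredient datum} over $\X$ consists of an $\X$-module $\V\in\cC$, whose dual we denote by $\W$, and a morphism $\dd\colon\V\ot\W\to\X$ such that
\begin{equation}\label{eq:equivariant}
[x,\dd(v,w)]_\X=\dd(x\cdot v,w)+\dd(v,x\cdot w).
\end{equation}
The \emph{auxiliary algebra} $\tg$ is the quotient of $\FLie(\V\oplus\W)\rtimes\X$ by the relation $[v,w]=\dd(v,w)$.
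\end{definition}

\begin{remark}\label{rem:symmetry}
The module $\W$ and the map $(w,v)\mapsto-\dd(v,w)$ form another contragredient datum, with the same auxiliary algebra. So the roles of $\V$ and $\W$ can be exchanged. This identification is the Cartan involution of \cite{APS}.
\end{remark}

\subsection{The triangular decomposition}
There are natural bracket-preserving maps
\[
\iota_-\colon\FLie(\W)\to\tg,\qquad\iota_0\colon\X\to\tg,\qquad\iota_+\colon\FLie(\V)\to\tg.
\]
The images $\tn_\pm$ of $\iota_\pm$ are the subalgebras generated by $\V$ and by $\W$.

\begin{theorem}\label{thm:triangular}
For every contragredient datum over a Lie algebra $\X\in\cC$, the following hold.
\begin{enumerate}[label=\rm(\alph*),leftmargin=*]
\item The algebra $\tg$ is $\bZ$-graded, with $\W$, $\X$, $\V$ in degrees $-1$, $0$, $1$.
\item The maps $\iota_-$, $\iota_0$, $\iota_+$ are injective. Thus $\tn_-\cong\FLie(\W)$ and $\tn_+\cong\FLie(\V)$.
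\item We have $\tg=\tn_-\oplus\X\oplus\tn_+$, where $\X=\tg_0$ and $\tn_\pm=\bigoplus_{k>0}\tg_{\pm k}$.
\item There is a largest graded ideal $\m$ of $\tg$ with $\m\cap\X=0$. It satisfies $\m=(\m\cap\tn_-)\oplus(\m\cap\tn_+)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) holds because the semidirect product is graded and the relation is homogeneous.

We turn to (b). Let $\fa$ be the algebra of Lemma \ref{lem:free} for $A=\X\oplus\V$ and $A'=\W$, with relations
\[
[x,w]=x\cdot w,\qquad[v,w]=\dd(v,w).
\]
It is graded as in (a), and by that lemma it contains $\FLie(\W)$ and $\FLie(\X)\subseteq\FLie(A)$. The relations that we have omitted form two subobjects of $\fa$: the kernel $J$ of $\beta\colon\FLie(\X)\to\X$, in degree $0$, and the image $R$ of $[x,v]-x\cdot v$, in degree $1$.

\begin{claim}\label{claim:stable}
We have $[J,\W]=0$ and $[R,\W]\subseteq J$.
\end{claim}

The identity $[u,w]=\beta(u)\cdot w$ holds for $u\in\X$. It passes from $u$ to $[x,u]$ by the Jacobi identity and the module axiom, so it holds for $u\in\FLie(\X)$. Hence $[J,\W]=0$. Next, the Jacobi identity gives
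\[
\bigl[[x,v]-x\cdot v,\,w\bigr]=[x,\dd(v,w)]-\dd(v,x\cdot w)-\dd(x\cdot v,w).
\]
The right side lies in $\FLie(\X)$, and $\beta$ annihilates it by \eqref{eq:equivariant}. This proves Claim \ref{claim:stable}.

\begin{claim}\label{claim:ideal}
Let $\fk$ be the ideal of $\fa$ generated by $J+R$. Then $\FLie(\W)$ and $\FLie(\X)/J\cong\X$ embed in $\fa/\fk$.
\end{claim}

By Claim \ref{claim:stable}, Lemma \ref{lem:span} applies with $P=J+R$ and $P'=0$, and gives $\fk=\sum_nA^n\cdot(J+R)$. Since $A$ lies in degrees $0$ and $1$, the graded ideal $\fk$ vanishes in negative degrees, and $\fk_0=\sum_n\X^n\cdot J=J$. This proves Claim \ref{claim:ideal}.

\smallskip
Now consider the bracket-preserving maps
\[
\psi_0\colon\X\cong\FLie(\X)/J\to\fa/\fk,\qquad
\psi_1\colon\FLie(\V\oplus\W)\to\FLie(A\oplus A')\to\fa/\fk.
\]
The identity $[\psi_0(x),\psi_1(u)]=\psi_1(x\cdot u)$ holds for $u\in\V\oplus\W$. Both sides obey the Leibniz rule in $u$, so it holds for all $u$. Thus $\psi_0$ and $\psi_1$ define a bracket-preserving map on the semidirect product. It annihilates $[v,w]-\dd(v,w)$, and so descends to $\tg$. The embeddings of Claim \ref{claim:ideal} therefore factor through $\iota_-$ and $\iota_0$, which must be injective. By Remark \ref{rem:symmetry}, so is $\iota_+$.

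For (c), the last assertion of Lemma \ref{lem:span} gives $\tg=\langle\W\rangle+\langle\X+\V\rangle=\tn_-+\X+\tn_+$. The three terms lie in negative, zero and positive degrees, respectively.

For (d), let $\m$ be the sum of all graded ideals that vanish in degree $0$. It is again such an ideal, and it decomposes as stated by (c).
\end{proof}

\subsection{The contragredient Lie algebra}
Following \cite[\S4.3]{APS}, the \emph{contragredient Lie algebra} of the datum is the operadic Lie algebra $\g=\tg/\m$. Let $\n_\pm$ be the images of $\tn_\pm$ in $\g$.

\begin{corollary}\label{cor:g}
We have $\g=\n_-\oplus\X\oplus\n_+$, where $\X=\g_0$ and $\n_\pm=\bigoplus_{k>0}\g_{\pm k}$. A graded subobject $Y\subseteq\n_+$ with $[\W,Y]=0$ is zero, and likewise for $\n_-$ and $\V$.
\end{corollary}

\begin{proof}
The decomposition is inherited from $\tg$. By Lemma \ref{lem:span}, the ideal generated by $Y$ is $\sum_n(\X+\V)^n\cdot Y$. It is graded and lies in positive degrees, so it vanishes by the maximality of $\m$.
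\end{proof}

\subsection{Symmetrizable data}
Write $(v|w)$ for the evaluation $\V\ot\W\to\one$. For an $\X$-module $Y\in\cC$, let $Y^\X=\ker(Y\to\X^*\ot Y)$ be the largest subobject annihilated by $\X$. A form $\B$ on an operadic Lie algebra is \emph{invariant} if $\B([a,b],c)=\B(a,[b,c])$, that is, if it is a module map to $\one$.

\begin{definition}[{\cite[\S4.4]{APS}}]\label{def:sym}
A \emph{symmetrizable datum} over $\X$ consists of
\begin{enumerate}[label=\rm(SD\arabic*),leftmargin=*]
\item an $\X$-module $\V\in\cC$ with $\V^\X=0$ and $\X\cdot\V=\V$, the latter being equivalent to $\W^\X=0$;
\item a symmetric invariant form $\K$ on $\X$ that induces an isomorphism $\X\cong\X^*$.
\end{enumerate}
The associated map $\dd\colon\V\ot\W\to\X$ is determined by
\begin{equation}\label{eq:d}
\K(x,\dd(v,w))=(x\cdot v|w)=-(v|x\cdot w).
\end{equation}
\end{definition}

The action, the evaluation and the isomorphism $\X\cong\X^*$ are module maps. Hence so is $\dd$, and we obtain a contragredient datum.

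\begin{notation}
Fix a symmetrizable datum and a decomposition $\V=\V_1\oplus\dots\oplus\V_r$ into submodules. Let $Q=\bigoplus_i\bZ\alpha_i$, let $Q^+$ be the monoid generated by the $\alpha_i$, and put $Q^-=-Q^+$. A $Q$-graded object is also $\bZ$-graded, through the height $\alpha_i\mapsto1$.
\end{notation}

\begin{theorem}\label{thm:grading}
Both $\tg$ and $\g$ are $Q$-graded, with $\X$, $\V_i$, $\V_i^*$ in degrees $0$, $\alpha_i$, $-\alpha_i$. The component of degree $0$ is $\X$, and $\n_\pm=\bigoplus_{0\ne\alpha\in Q^\pm}\g_\alpha$. The Cartan involution reverses degrees.
\end{theorem}

\begin{proof}
By \eqref{eq:d}, $\dd$ vanishes on $\V_i\ot\V_j^*$ for $i\ne j$. So the defining relation of $\tg$ is $Q$-homogeneous, and $\tg$ is $Q$-graded. Let $\pi_\alpha$ be the projection onto $\tg_\alpha$ and put $\m'=\bigoplus_\alpha\pi_\alpha(\m)\supseteq\m$. This is a graded ideal, since $[\tg_\gamma,\pi_\alpha(\m)]\subseteq\pi_{\alpha+\gamma}(\m)$. It vanishes in height $0$, because $\m$ does. Hence $\m'=\m$, and $\g$ is $Q$-graded. The other assertions are read off from the degrees of the generators, using Corollary \ref{cor:g} and Remark \ref{rem:symmetry}.
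\end{proof}

\begin{theorem}\label{thm:form}
There is a symmetric invariant form $\B\colon\g\ot\g\to\one$ such that
\begin{enumerate}[label=\rm(\alph*),leftmargin=*]
\item $\B$ restricts to $\K$ on $\X\ot\X$;
\item $\B$ vanishes on $\g_\alpha\ot\g_\gamma$ unless $\alpha+\gamma=0$;
\item $\B$ induces an isomorphism $\g_\alpha\cong(\g_{-\alpha})^*$ for each $\alpha\in Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
\setcounter{claim}{0}
By Theorem \ref{thm:triangular} each $\tg_\alpha$ lies in $\cC$. So we can form the coadjoint module $\tg^\vee$, whose component of degree $\alpha$ is $(\tg_{-\alpha})^*$ and whose action is given by $(a\cdot\xi|b)=-(\xi|[a,b])$. Invariant forms on $\tg$ that satisfy (b) correspond to $Q$-graded module maps $\tg\to\tg^\vee$. The \emph{local part} of a graded object is the sum of its components of heights $-1$, $0$, $1$. The local part of $\tg$ is $L=\W\oplus\X\oplus\V$.

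\begin{claim}\label{claim:dual}
A graded submodule $N\subseteq\tg^\vee$ with zero local part is zero.
\end{claim}

Indeed, $N$ pairs trivially with $L$. If it pairs trivially with $Y\subseteq\tg$, then it does so with $[L,Y]$, because $L\cdot N\subseteq N$. So it pairs trivially with $\langle L\rangle=\tg$, which proves Claim \ref{claim:dual}.

\smallskip
Let $\B_0$ be the symmetric form on $L$ that is $\K$ on $\X\ot\X$, the evaluation on $\V\ot\W$, and zero on pairs of heights with non-zero sum. It defines a $Q$-graded map $\phi_0\colon L\to\tg^\vee$.

\begin{claim}\label{claim:local}
We have $\phi_0([a,b])=a\cdot\phi_0(b)$ for $a\in\tg_i$ and $b\in\tg_j$, whenever $|i|,|j|,|i+j|\le1$.
\end{claim}

After pairing with $c\in\tg_{-i-j}$, this says that $t(a,b,c)=\B_0([a,b],c)$ is unchanged by cyclic permutations. In heights $(0,0,0)$ this holds by (SD2). Otherwise the heights are a permutation of $(0,1,-1)$. Now \eqref{eq:d} reads $t(v,w,x)=t(x,v,w)=t(w,x,v)$, and the other three orderings follow because $t$ is antisymmetric in its first two arguments. This proves Claim \ref{claim:local}.

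\begin{claim}\label{claim:graph}
The map $\phi_0$ extends to a $Q$-graded module map $\phi\colon\tg\to\tg^\vee$.
\end{claim}

Let $G=G_{-1}\oplus G_0\oplus G_1\subseteq\tg\oplus\tg^\vee$ be the graph of $\phi_0$, and let $\Gamma$ be the $Q$-graded submodule that it generates. By Claim \ref{claim:local}, $\tg_i\cdot G_j\subseteq G_{i+j}$ when $|i|,|j|,|i+j|\le1$. So Lemma \ref{lem:span} applies with $P=G_0+G_1$ and $P'=G_{-1}$, and gives
\[
\Gamma=\sum_{n\ge0}(\X+\V)^n\cdot(G_0+G_1)+\sum_{n\ge0}\W^n\cdot G_{-1}.
\]
The same inclusions show that the local part of the right side is $G$. Thus $\Gamma\cap\tg^\vee$ has zero local part, and it vanishes by Claim \ref{claim:dual}. The projection $\Gamma\to\tg$ is therefore injective. It is also surjective, since its image is an ideal containing $L$. So $\Gamma$ is the graph of a map $\phi$ as in Claim \ref{claim:graph}.

\smallskip
The form $\tB(a,b)=(\phi(a)|b)$ is invariant and satisfies (a) and (b). It is symmetric, because $\tB(a,b)-\tB(b,a)$ corresponds to a module map $\tg\to\tg^\vee$ that vanishes on the generators $L$.

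Finally we show that $\ker\phi=\m$. The kernel is a graded ideal that meets $\X$ trivially, by (SD2), so it lies in $\m$. Conversely, $[\m_1,\W]$ and $[\V,\m_{-1}]$ lie in $\m_0=0$. By \eqref{eq:d} and (SD1), this gives $\m_1\subseteq\V^\X=0$ and $\m_{-1}\subseteq\W^\X=0$. Then $\phi(\m)$ has zero local part, and it vanishes by Claim \ref{claim:dual}.

Hence $\tB$ descends to a form $\B$ on $\g$, each $\g_\alpha\cong\phi(\tg_\alpha)$ lies in $\cC$, and each map $\g_\alpha\to(\g_{-\alpha})^*$ is injective. By symmetry this map is dual to the one for $-\alpha$, so it is also surjective.
\end{proof}

\begin{remark}\label{rem:SD}
In \cite{APS}, condition (SD1) is tested on simple subobjects and simple quotients of $\V$. This is equivalent to our formulation when $\V$ has finite length, in particular in every pre-Tannakian category. In general, ours is the formulation that the arguments there use, since they pass from a non-zero subobject to a simple one. Theorem \ref{thm:grading} does not use (SD1) at all.

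Moreover, Theorem \ref{thm:form} covers every case in which a form can exist. Let $\V$ be any module, define $\dd$ by \eqref{eq:d}, and suppose that $\K$ extends to an invariant form $\B$ on $\g$. By Corollary \ref{cor:g}, $\V^\X$ and $\W^\X$ map to zero in $\g$. On the other hand $\B(x\cdot v,w)=\K(x,\dd(v,w))=(x\cdot v|w)$, so $\V^\X\cap(\X\cdot\V)=0$. Likewise $\W^\X\cap(\X\cdot\W)=0$, which is dual to $\V^\X+\X\cdot\V=\V$. Thus $\V=\V^\X\oplus\X\cdot\V$, and $\g$ is the contragredient Lie algebra of the summand $\X\cdot\V$, which satisfies (SD1).
\end{remark}

\section{Examples}

The first example shows the two rounds in the smallest case. The second shows that the one hypothesis left on $\X$ cannot simply be omitted.

\begin{example}
In vector spaces, take $\X=\Bbbk h$, $\V=\Bbbk e$ and $\W=\Bbbk f$, with $h\cdot e=2e$ and $\dd(e,f)=h$. The algebra $\fa$ has relations $[h,f]=-2f$ and $[e,f]=h$, and it contains the free Lie algebra on $h$ and $e$. Here $J=0$, and $R$ is spanned by $[h,e]-2e$, which commutes with $f$. So $\fk$ is just the ideal that this element generates in the free Lie algebra on $h$ and $e$, and $\fa/\fk\cong\mathfrak{sl}_2$.
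\end{example}

\begin{example}
In vector spaces of characteristic $2$, let $\X=\Bbbk x\oplus\Bbbk z$ with $[x,x]_\X=z$ and $z$ central. This is an operadic Lie algebra but not a Lie algebra. Let $\V$ be the sum of the adjoint and trivial modules, and let $\dd$ be the projection of $\V\ot\V^*$ onto its summand $\X\ot\Bbbk^*=\X$. Then \eqref{eq:equivariant} holds. In $\tg$, the element $x$ is the image of some $u\in\FLie(\V\oplus\V^*)$, and $[u,u]=0$. Hence $\iota_0(z)=0$, and Theorem \ref{thm:triangular}(b) fails.
\end{example}

\end{document}
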